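\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Contractive projections on complex Banach lattices:\\ the Kalton--Wood theorem without atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
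\maketitle

\begin{abstract}
We study contractive projections on arbitrary complex Banach lattices. We prove that the dual of the range is always isometric to a Banach lattice. The range itself is isometric to a Banach lattice if the ambient lattice is order continuous, or if the range does not contain $c_0$. This removes the atomicity assumption from the 1976 theorem of Kalton and Wood on $1$-unconditional bases. We assume neither positivity of the projection nor smoothness of the norm. The main step shows that the projection, compressed to its essential support, is orthogonal in a weighted $\Lp^2$-space. As applications, we extend Ando's description of contractive projections to order continuous function spaces without contractively complemented Euclidean planes, and we show that a complex Banach space has Gordon--Lewis local unconditional structure with constant one if and only if its bidual is isometric to a Banach lattice.
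\end{abstract}

\tableofcontents

\section{Introduction}

A central question of the isometric theory asks which structures of a Banach space $X$ pass to the range $Y$ of a projection $P\colon X\to X$ of norm one. By the work of Douglas \cite{Dou65}, Ando \cite{And66} and Bernau and Lacey \cite{BeL74}, the class of $\Lp^p$-spaces is stable, and for $p\neq2$ the projections are essentially weighted conditional expectations. For $\mathrm C^*$-algebras and Schatten classes, a Jordan triple structure survives, by the theorems of Friedman and Russo \cite{FrR85} and of Arazy and Friedman \cite{ArF92}. Each of these results exploits one particular norm.

One classical theorem is of a different nature. Kalton and Wood \cite{KaW76} proved that if a \emph{complex} Banach space has a $1$-unconditional basis, then so does the range of every contractive projection on it. Apart from unconditionality, the norm is arbitrary. The statement is false for real scalars \cite{BFL84}. Since a space with a $1$-unconditional basis is an atomic order continuous Banach lattice, one is led to the following problem:
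\begin{equation}
\label{problem}
\text{if $X$ is a complex Banach lattice, is $Y$ isometric to a Banach lattice?}
\end{equation}
The argument of Kalton and Wood rests on the rank-one coordinate projections, which have no counterpart in a nonatomic lattice. Results in the nonatomic case have required additional assumptions on the projection, as in \cite{DHP90}, or a special norm, as in Raynaud's theorem on $\Lp^p(H)$ \cite{Ray04}. See the survey \cite{Ran01}. Moreover, de Hevia, Mart\'inez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST} showed that \eqref{problem} has a negative answer for a nonseparable space $\mathrm C(K)$. Their example does not touch the order continuous lattices, which include all reflexive lattices and all separable function spaces. Nor does it say anything about $Y^*$. To our knowledge, both cases have remained open.

We settle both. Theorem~\ref{thm-main} states that, for every contractive projection on every complex Banach lattice,
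\begin{equation}
Y^*\text{ is isometric to a Banach lattice,}
\end{equation}
and that
\begin{equation}
X\text{ order continuous, or }Y\not\supset c_0
\quad\Longrightarrow\quad
Y\text{ is isometric to a Banach lattice.}
\end{equation}
The examples just quoted show that complex scalars are needed and that the dual cannot be dropped from the first statement.

The proof also describes the projection. Suppose that $X$ is an order continuous function space, for instance a separable Orlicz, Lorentz or mixed-norm space. After an inessential band has been discarded, there is a weight $w$ such that $P$ is orthogonal in $\Lp^2(w)$, and the norm of $y\in Y\cap\Lp^2(w)$ depends only on the quantities
\begin{equation}
\int_A|y|^2w\dd\mu,\qquad\text{where }1_AP=P1_A.
\end{equation}
Unless $Y$ contains a contractively complemented Euclidean plane, $P$ is a weighted conditional expectation (Theorem~\ref{thm-ando}). In a second application, we show that the local unconditional structures of Gordon and Lewis \cite{GoL74} and of Dubinsky, Pe\l czy\'nski and Rosenthal \cite{DPR72} coincide for complex spaces when the constant is one (Corollary~\ref{cor-lust}).

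Our starting point is the recent paper of Arhancet \cite{Arh26}. It shows that a contractive projection is orthogonal for the Levi form of a power of the norm at any point $y$ of its range where this function is of class $\mathrm C^2$, and it recovers structure by comparing these tangent Hilbert geometries. Second derivatives of norms were used earlier in \cite{LRG07}. On a commutative $\Lp^p$-space, the Levi form of $\norm{\cdot}^p$ at $y$ is a multiple of
\begin{equation}
\label{intro-form}
z\mapsto\int|z|^2\,\frac gy\dd\mu,
\end{equation}
where $g$ is a norming functional of $y$. For a general lattice, the Levi form need not exist, and when it exists it need not have this shape. However, \eqref{intro-form} still makes sense. We prove that $P$ is selfadjoint for this form, in the sense that
\begin{equation}
\label{intro-tangent}
g\,P(hy)=y\,P^\dagger(hg),\qquad h\in\Lp^\infty,
\end{equation}
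where $P^\dagger$ is the adjoint projection.

Here is the mechanism. As in \cite{KaW76}, the compressions to $Y$ of real multiplication operators are Hermitian. This gives one real half of \eqref{intro-tangent}. If $P$ had a kernel $p$, that half would read
\[
\frac gy(s)\re\big(\zeta\,p(s,t)\big)=\frac gy(t)\re\big(\zeta\,\overline{p(t,s)}\big),
\qquad\zeta=\overline{y(s)}\,y(t).
\]
The weights $g/y$ are positive. If the argument of $\zeta$ can be varied freely, then $\overline{p(t,s)}$ must be a positive multiple of $p(s,t)$, and this leads to the other half. Two difficulties have to be overcome. First, $P$ has no kernel. We replace it by a limit along shrinking rectangles. Second, $g$ may vanish where $y$ does not, in which case the equation is empty. We construct nondegenerate norming pairs with almost prescribed argument by a logarithmic variational problem, in the spirit of Lozanovskii's factorization \cite{Loz69}.

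Our results concern lattices only. We do not treat the problem of Arazy and Friedman on noncommutative $\Lp^p$-spaces, which is the motivation of \cite{Arh26}.

\paragraph{Organization of the paper}
Section~\ref{sec-prelim} transfers the problem to a pair of function spaces. Section~\ref{sec-pairs} studies norming pairs and their supports. In Section~\ref{sec-tangent}, we prove \eqref{intro-tangent} and construct the weight $w$. In Section~\ref{sec-lattice}, we let a von Neumann algebra act on the range and deduce the main theorem. Section~\ref{sec-appl} contains the applications.

\section{Preliminaries}
\label{sec-prelim}

All Banach spaces are complex, and all isometries are linear unless stated otherwise. A Banach lattice is the complexification of a real Banach lattice, with $\norm{x}=\norm{\,|x|\,}$. We refer to \cite{MeN91} for lattices and to \cite{DiU77} for vector measures.

\subsection{K\"othe duality}

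Our measure spaces $(\Omega,\mu)$ are direct sums of finite measure spaces. Sets and functions are identified if they agree almost everywhere on each summand. Thus every family of sets has a supremum, and compatible functions on these sets can be glued. The support of a function $x$ is $\{x\neq0\}$. The support of a family of functions is the supremum of the supports of its members. We use the pairing
\[
\la x,g\ra=\int_\Omega x\bar g\dd\mu.
\]

A \emph{normed ideal} is a normed space $I$ of measurable functions, stable under multiplication by $\Lp^\infty$, with $\norm{hx}\leq\norm{h}_\infty\norm{x}$. If $I$ has full support, its K\"othe dual $I'$ consists of the functions $g$ for which $\norm{g}=\sup_{\norm{x}\leq1}\int|xg|\dd\mu$ is finite. It is a Banach lattice, and it does not change if $I$ is replaced by a smaller ideal of full support. A bounded functional $\ell$ on $I$ has the form $\la\cdot,g\ra$, with $g\in I'$, if and only if it is \emph{normal}, that is, $\ell(1_{A_i}x)\to0$ whenever $x\in I$ and $A_i\downarrow\emptyset$. In this case $\norm{\ell}=\norm{g}$.

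Let $X$ be a Banach lattice. By the representation theorem of \cite[\S369]{Fre}, the lattice $X^*$ can be realized as a normed ideal $F$ of full support over some measure space. Put $E=F'$. Then $X$ is isometrically a sublattice of $E$, the map $g\mapsto\la\cdot,g\ra$ is a conjugate linear isometry of $F$ onto $X^*$, and $E'=F$ since dual lattices have the Fatou property. If $X$ is order continuous, it is an ideal in $E$.

\begin{lemma}
\label{lem-L1}
Let $V\colon\Lp^\infty(\Omega)\to\Lp^1(\Omega')$ be bounded. For any decreasing net of sets $(A_i)$, the net $(V1_{A_i})$ converges in norm.
\end{lemma}

\begin{proof}
Otherwise there are disjoint sets $B_n$ with $\inf_n\norm{V1_{B_n}}>0$. The series $\sum V1_{B_n}$ is weakly unconditionally Cauchy. Since $\Lp^1$ does not contain $c_0$, it converges, a contradiction.
\end{proof}

\begin{lemma}
\label{lem-extension}
Let $P$ be a contractive projection on $X$ with range $Y$, and let $P^\dagger$ be its adjoint on $F$. Then $P$ extends to a contractive projection on $E$ with $\la Px,g\ra=\la x,P^\dagger g\ra$ for all $x\in E$ and $g\in F$. If $X$ is order continuous, or if $Y$ does not contain $c_0$, then
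\begin{equation}
\label{W}
P(hy)\in Y,\qquad y\in Y,\ h\in\Lp^\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in F$ and $A_i\downarrow\emptyset$. By Lemma~\ref{lem-L1}, the net $\bar x\,P^\dagger(1_{A_i}g)$ converges in $\Lp^1$ for each $x\in E$. The limits have the form $\bar xg_\infty$ for a single function $g_\infty\in E'=F$. For $x\in X$, we have $\la x,g_\infty\ra=\lim\la Px,1_{A_i}g\ra=0$, so $g_\infty=0$. Hence, for any $x\in E$, the functional $g\mapsto\la P^\dagger g,x\ra$ is normal. It is represented by an element $Px$ of $F'=E$, which gives the extension.

Property \eqref{W} is clear if $X$ is an ideal in $E$. Suppose that $Y$ does not contain $c_0$. The set $J=\{x\in X:|x|\leq|y|\}$ is the unit ball of a $\mathrm C(K)$-space, so $P(J)$ is relatively weakly compact by Pe\l czy\'nski's theorem. Since $\sup_{x\in J}|\la x,g\ra|=\int|yg|\dd\mu$ for $g\in F$, the function $hy$ lies in the $\sigma(E,F)$-closure of $J$ when $|h|\leq1$. Thus $P(hy)$ lies in the $\sigma(E,F)$-closure of $P(J)$, which is contained in $Y$.
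\end{proof}

\subsection{Reduction to full supports}
\label{sec-reduction}

Put $\tY=P(E)$ and $Y^\sharp=P^\dagger(F)$, and let $\Omega_0$ be the intersection of their supports. Then $P1_{\Omega_0}P=P$. Hence $1_{\Omega_0}P1_{\Omega_0}$ is a contractive projection on $1_{\Omega_0}E$, and multiplication by $1_{\Omega_0}$ maps $\tY$ isometrically onto its range, with inverse $P$. The same holds for $Y^\sharp$. These isometries preserve the pairing and property \eqref{W}. We may therefore replace $\Omega$ by $\Omega_0$.

In Sections~\ref{sec-pairs} to~\ref{sec-lattice}, we use only the following facts.
\begin{itemize}
\item The spaces $E$ and $F$ are K\"othe duals of each other, and $P$ and $P^\dagger$ are adjoint contractive projections on them.
\item Their ranges $\tY$ and $Y^\sharp$ have full support.
\item The space $Y$ is a closed subspace of $\tY$, and the pairing identifies $Y^\sharp$ isometrically with $Y^*$.
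\end{itemize}
The first two facts are symmetric in $P$ and $P^\dagger$. If $X$ is reflexive, then $E=X$ and $\tY=Y$.

\section{Norming pairs}
\label{sec-pairs}

A \emph{norming pair} is a pair $(y,g)\in\tY\times Y^\sharp$ with $\la y,g\ra=\norm{y}_E\norm{g}_F$. Since $\int|yg|\dd\mu\leq\norm{y}_E\norm{g}_F$, every norming pair satisfies
\begin{equation}
\label{positive}
y\bar g\geq0.
\end{equation}
We call the pair \emph{exact} if $y$ and $g$ have the same support.

\subsection{Hermitian compressions}

For a real function $h\in\Lp^\infty$, define operators on $\tY$ and $Y^\sharp$ by
\[
T_hy=P(hy),\qquad T_h^\sharp g=P^\dagger(hg).
\]
They satisfy $\la T_hy,g\ra=\la y,T_h^\sharp g\ra$.

\begin{lemma}
\label{lem-hermitian}
The operators $\e^{\ii tT_h}$ and $\e^{\ii tT_h^\sharp}$ are isometries for real $t$. If $h\geq0$, they are contractions for $\im t\geq0$. If $(y,g)$ is a norming pair, then so is $(\e^{\ii tT_h}y,\e^{\ii tT_h^\sharp}g)$ for real $t$, and
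\begin{equation}
\label{real-pointwise}
\re\big(\bar g\,P(hy)\big)=\re\big(\bar y\,P^\dagger(hg)\big).
\end{equation}
Consequently, for real $h,k\in\Lp^\infty$,
\begin{equation}
\label{real-integrated}
\re\la P(ky),hg\ra=\re\la P(hy),kg\ra.
\end{equation}
\end{lemma}

\begin{proof}
In both cases, $\norm{1+\frac{\ii t}nT_h}\leq\norm{1+\frac{\ii t}nh}_\infty\leq1+O(n^{-2})$. Taking $n$th powers gives $\norm{\e^{\ii tT_h}}\leq1$, and likewise for $T_h^\sharp$. For real $t$, the two groups preserve the norms and the pairing, hence the norming pairs. By \eqref{positive}, the function $\e^{\ii tT_h}y\cdot\overline{\e^{\ii tT_h^\sharp}g}$ is real. Its derivative in $\Lp^1$ at $t=0$ is therefore real, which is \eqref{real-pointwise}. Multiplying by $k$ and integrating gives \eqref{real-integrated}.
\end{proof}

\subsection{Supports of norming pairs}

The relation $1_BP1_{B'}=0$ passes to arbitrary suprema in $B$ and in $B'$. It holds as soon as $\la P(kx),hf\ra=0$ for all $h,k\in\Lp^\infty$, for one $x\in E$ with support $B'$ and one $f\in F$ with support $B$. Both facts follow from the existence of the adjoint $P^\dagger$.

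\begin{lemma}
\label{lem-symmetric}
If $1_BP1_{B'}=0$, then $1_{B'}P1_B=0$.
\end{lemma}

\begin{proof}
Let $h$ and $k$ be bounded real functions supported in $B$ and $B'$ respectively. Then $T_hT_k=0$, so $N=T_kT_h$ is the commutator of $T_k$ and $T_h$, and $N^2=0$. By Lie's commutator formula, $1+tN=\e^{tN}$ is a limit of products of isometries for every real $t$. Hence $N=0$. This means that $\la P(hy),kg\ra=0$ for all $y\in\tY$ and $g\in Y^\sharp$. These spaces have full support, so $1_{B'}P1_B=0$.
\end{proof}

In this situation we say that $B$ and $B'$ are \emph{unlinked}, and otherwise that they are \emph{linked}. The notion is the same for $P$ and for $P^\dagger$. A set is \emph{reducing} if it is unlinked with its complement, that is, if its indicator function commutes with $P$.

\begin{lemma}
\label{lem-cut}
Let $(y,g)$ be a norming pair. The sets
\[
C=\{y\bar g>0\},\qquad\{y\neq0,\ g=0\},\qquad\{y=0,\ g\neq0\}
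\]
are pairwise unlinked. Moreover, $1_Cy\in\tY$ and $1_Cg\in Y^\sharp$, and $(1_Cy,1_Cg)$ is an exact norming pair.
\end{lemma}

\begin{proof}
Put $K=\{g\neq0\}$. Let $h\geq0$ be bounded and supported outside $K$. Then $T_h^\sharp g=0$, so $(\e^{\ii tT_h}y,g)$ is a norming pair for every real $t$. For real $k\in\Lp^\infty$, the entire function $\phi(t)=\la\e^{\ii tT_h}y,kg\ra$ is real on $\mathbb R$ by \eqref{positive}. It is bounded on the upper half-plane by Lemma~\ref{lem-hermitian}. By reflection and Liouville's theorem, it is constant. Thus $\la P(hy),kg\ra=0$, so $K$ is unlinked with $\{y\neq0\}\setminus K$. Exchanging $y$ and $g$ completes the proof of the first assertion.

Let $y'=P(1_Ky)$. Since $\la y',g\ra=\la y,g\ra$ and $\norm{y'}\leq\norm{y}$, the pair $(y',g)$ is norming. Hence $K$ is unlinked with $\{y'\neq0\}\setminus K$. It follows that $y'=P(1_Ky)$ vanishes on this last set, which is therefore null. Also, $y-y'=P(1_{\Omega\setminus K}y)$ vanishes on $K$. Thus $1_Cy=1_Ky=y'\in\tY$. By symmetry, $1_Cg\in Y^\sharp$. Finally, multiplication by $1_C$ preserves $\la y,g\ra$ and does not increase the norms.
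\end{proof}

\subsection{Norming pairs with prescribed argument}

The norming functionals of a given $z\in\tY$ may vanish on most of its support. The next result repairs this at the cost of changing the modulus of $z$.

\begin{prop}
\label{prop-phase}
Let $z\in\tY$, let $\nu\ll\mu$ be a finite measure with a density, and let $0<\varepsilon<1$. There is a norming pair $(y,g)$ such that
\[
y\bar g>0\quad\text{and}\quad|\arg(y\bar z)|<\varepsilon
\]
on the support of $z$, outside a set of $\nu$-measure less than $\varepsilon$.
\end{prop}

\begin{proof}
On the support of $z$, put
\[
m_\pm(x)=\re\Big(x\,\frac{\bar z}{|z|}\,\e^{\pm\ii(\frac\pi2-\varepsilon)}\Big).
\]
At any point, $m_+(x)$ and $m_-(x)$ are both positive if and only if $x\neq0$ and $|\arg(x\bar z)|<\varepsilon$. Choose a subset $S$ of the support of $z$, omitting $\nu$-measure less than $\varepsilon/2$, such that $1_S\frac{\dd\nu}{\dd\mu}\in F$. If $f\in F$ annihilates $Y$, then $P^\dagger f=0$, so $f$ annihilates $\tY$. Hence $z$ belongs to the closure of $Y$ in $\Lp^1(S,\nu)$. After shrinking $S$ slightly, we find $z_0\in Y$ and $c>0$ with $m_\pm(z_0)\geq c$ on $S$.

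Let $k$ run through the powers of $2$. Define
\[
\psi_k(s)=\begin{cases}\log s,&s\geq1/k,\\ks-1-\log k,&s\leq1/k.\end{cases}
\]
This function is concave, Lipschitz and of class $\mathrm C^1$. We have $\psi_k(s)\leq|s|$, $\psi_k\geq\log$ on $(0,\infty)$, and
\begin{equation}
\label{psi}
s\psi_k'(s)=1-(1-ks)_+,\qquad\psi_{k/2}(s)-\psi_k(s)\geq\tfrac12(1-ks)_+.
\end{equation}
Indeed, the last difference is nonnegative, and equals $\log2-ks/2$ for $s\leq1/k$. Put
\[
\Psi_k(x)=\sum_\pm\int_S\psi_k(m_\pm(x))\dd\nu,
\qquad
V_k=\sup_{x\in Y}\Big(\Psi_k(x)-\tfrac12\norm{x}^2\Big).
\]
The numbers $V_k$ are finite and decreasing. Testing with $z_0$ shows that they are bounded below, so they converge.

By Ekeland's principle \cite{Eke74} and the sum rule for subdifferentials, there are $y_k\in Y$ and a subgradient $g_k\in Y^\sharp$ of $\frac12\norm{\cdot}^2$ at $y_k$ such that
\[
\Psi_k(y_k)-\tfrac12\norm{y_k}^2\geq V_k-\tfrac1k,
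\qquad
\norm{g_k-P^\dagger f_k}_F\leq\tfrac1k.
\]
Here $f_k\in F$ is the G\^ateaux derivative of $\Psi_k$ at $y_k$, given by
\[
\re\la x,f_k\ra=\sum_\pm\int_S\psi_k'(m_\pm(y_k))\,m_\pm(x)\dd\nu,\qquad x\in E.
\]
The pair $(y_k,g_k)$ is norming. The sequence $(y_k)$ is bounded, because $\Psi_k(x)\leq M\norm{x}$ with $M$ independent of $k$. By \eqref{psi},
\[
\delta_k:=\sum_\pm\int_S\big(1-km_\pm(y_k)\big)_+\dd\nu
\leq2\big(\Psi_{k/2}(y_k)-\Psi_k(y_k)\big)
\leq2\big(V_{k/2}-V_k+\tfrac1k\big)\longrightarrow0.
\]
In particular, $m_\pm(y_k)>0$ on $S$ outside a set of $\nu$-measure at most $\delta_k$.

Let $N_k=\{g_k=0\}$. By Lemma~\ref{lem-cut}, the function $1_{N_k}y_k$ belongs to $\tY$. Using \eqref{psi} again, we obtain
\[
2\nu(S\cap N_k)-\delta_k
\leq\re\la1_{N_k}y_k,f_k\ra
=\re\la1_{N_k}y_k,P^\dagger f_k-g_k\ra
\leq\tfrac1k\norm{y_k}.
\]
Hence $\nu(S\cap N_k)\to0$, and $(y_k,g_k)$ has the required properties for large $k$.
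\end{proof}

\section{Tangent Hilbert geometry}
\label{sec-tangent}

\subsection{The bilinear form of an exact pair}

In this subsection and the next, we fix an exact norming pair $(y,g)$ with support $C$ and the finite measure $\dd\nu=y\bar g\dd\mu$. For $k\in\Lp^\infty(C)$, define elements of $\Lp^1(C,\nu)$ by
\[
Ak=\frac{P(ky)}y,\qquad A^\sharp k=\frac{P^\dagger(kg)}g.
\]
Our aim is to prove that $A=A^\sharp$. The bilinear form
\[
a(h,k)=\int_Ch\,Ak\dd\nu=\la P(ky),\bar hg\ra=\int_Ck\,\overline{A^\sharp\bar h}\dd\nu
\]
is separately weak* continuous. Two subsets $B,B'$ of $C$ are unlinked if and only if $a$ vanishes on $\Lp^\infty(B)\times\Lp^\infty(B')$. For real $k$, identity \eqref{real-pointwise} allows us to define
\[
Rk=\re Ak=\re A^\sharp k,\qquad Dk=\im Ak-\im A^\sharp k.
\]
We have $R1=1$. For real $h$ and $k$,
\begin{equation}
\label{R-D}
r(h,k):=\int_Ch\,Rk\dd\nu=\re a(h,k),\qquad\int_Ch\,Dk\dd\nu=\im a(h,k)+\im a(k,h).
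\end{equation}
Both forms in \eqref{R-D} are symmetric, the first by \eqref{real-integrated}.

A real function $f$ \emph{separates} two sets if there are numbers $s<t$ such that $f\leq s$ on one of them and $f\geq t$ on the other.

\begin{lemma}
\label{lem-synthesis}
Let $B,B'\subset C$. Let $c$ be a separately weak* continuous bilinear form on $\Lp^\infty(B)\times\Lp^\infty(B')$, and let $f$ be a real measurable function on $C$.
\begin{enumerate}
\item Suppose that $c(h,k)=0$ whenever $f$ separates the supports of $h$ and $k$. Then $c(h\phi(f),k)=c(h,k\phi(f))$ for all $h,k$ and every bounded Borel function $\phi$.
\item Suppose that $f$ is bounded on $B\cup B'$, separates $B$ and $B'$, and satisfies $c(hf,k)=c(h,kf)$ for all $h,k$. Then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The sets $\{f\leq s-\frac1n\}$ increase to $\{f<s\}$ and are separated from $\{f\geq s\}$. This gives the identity for $\phi=1_{(-\infty,s)}$, and the monotone class theorem gives the general case.

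2. The identity extends to polynomials in $f$, and then to continuous functions of $f$. Choose such a function equal to $1$ on $B$ and to $0$ on $B'$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}
\label{lem-key}
Let $l\in\Lp^\infty(C)$ be real. If two subsets $B,B'$ of $C$ are separated both by $Rl$ and by $Dl$, then they are unlinked.
\end{lemma}

\begin{proof}
Suppose that they are linked.

\smallskip\noindent\textit{A countable family of norming pairs.}
We consider two kinds of pairs. The first kind consists of
\[
(y_t,g_t)=(\e^{\ii tT_l}y,\e^{\ii tT_l^\sharp}g),\qquad t=1,\tfrac12,\tfrac13,\dots
\]
The exponential series converge absolutely in $E$ and $F$. Hence there is an almost everywhere finite function $\Phi$ such that, on $C$,
\begin{equation}
\label{taylor}
\Big|\frac{y_t}y-1-\ii tAl\Big|+\Big|\frac{g_t}g-1-\ii tA^\sharp l\Big|\leq t^2\Phi.
\end{equation}
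For the second kind, let $\lambda\in\mathbb Q+\ii\mathbb Q$. Apply Proposition~\ref{prop-phase} to $z=y+\lambda P(ly)$ with $\varepsilon=2^{-j}$, for each $j\geq1$. By the Borel--Cantelli lemma, we obtain norming pairs $(y_{\lambda,j},g_{\lambda,j})$ and an almost everywhere finite integer-valued function $N_\lambda$ on $C$ such that
\begin{equation}
\label{phases}
y_{\lambda,j}\bar g_{\lambda,j}>0,\qquad
\Big|\arg\Big(\frac{y_{\lambda,j}}y\,\overline{(1+\lambda Al)}\Big)\Big|<2^{-j}
\end{equation}
wherever $1+\lambda Al\neq0$ and $j\geq N_\lambda$.

Write each pair of either kind as $(\eta y,\theta g)$ on $C$. Let $f_1,f_2,\dots$ be an enumeration of all these functions $\eta$ and $\theta$, together with $Al$, $A^\sharp l$, $\Phi$ and the functions $N_\lambda$.

\smallskip\noindent\textit{Localization.}
If two linked sets are partitioned into countably many pieces, then some pair of pieces is linked. We can therefore construct decreasing sequences $B_n\subset B$ and $B_n'\subset B'$, with $B_n$ and $B_n'$ linked, such that on each of these two sets
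\[
|f_j(s)-f_j(s')|\leq\tfrac1{2n}\min\big(1,|f_j(s)|\big),\qquad j\leq n,
\]
for all points $s,s'$. Every $f$ in our list then converges uniformly to a constant $f^{(1)}$ on $B_n$, and to a constant $f^{(2)}$ on $B_n'$. Such a constant is zero only if $f$ vanishes on the corresponding sets for large $n$.

Let $\kappa_n>0$ be the supremum of $|a(h,k)|+|a(k,h)|$ over the unit balls of $\Lp^\infty(B_n)$ and $\Lp^\infty(B_n')$. There are real $h_n,k_n$ in these balls for which this expression is at least $\kappa_n/5$. Along a subsequence,
\[
\kappa_n^{-1}\big(a(h_n,k_n),a(k_n,h_n)\big)\longrightarrow(\alpha,\beta)\neq(0,0).
\]
For any pair $(\eta y,\theta g)$ of our family and large $n$, identity \eqref{real-integrated} reads
\[
\re a(h_n\bar\theta,k_n\eta)=\re a(k_n\bar\theta,h_n\eta).
\]
Replacing $\eta$ and $\theta$ by their limits causes an error $o(\kappa_n)$. Hence
\[
\re\big(\alpha\,\overline{\theta^{(1)}}\eta^{(2)}\big)=\re\big(\beta\,\overline{\theta^{(2)}}\eta^{(1)}\big).
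\]
Suppose that these four limits are nonzero. By \eqref{positive}, the numbers $\rho_i=\theta^{(i)}/\eta^{(i)}$ are positive. With $\zeta=\overline{\eta^{(1)}}\eta^{(2)}$, we obtain
\begin{equation}
\label{local}
\rho_1\re(\alpha\zeta)=\rho_2\re(\bar\beta\zeta).
\end{equation}

\smallskip\noindent\textit{Pairs of the second kind.}
Since $Rl$ separates $B$ and $B'$, we have $(Al)^{(1)}\neq(Al)^{(2)}$. Thus
\[
\lambda\mapsto\frac{1+\lambda(Al)^{(2)}}{1+\lambda(Al)^{(1)}}
\]
is a nonconstant M\"obius map. Fix $\lambda\in\mathbb Q+\ii\mathbb Q$ for which its value is finite and nonzero. For all large $j$, condition \eqref{phases} holds on $B_n\cup B_n'$ when $n$ is large. So \eqref{local} holds with numbers $\zeta$ whose arguments tend to the argument of that value.

Consequently, $\re(\alpha\zeta)$ and $\re(\bar\beta\zeta)$ have the same sign, or both vanish, for a dense set of arguments of $\zeta$. As $(\alpha,\beta)\neq(0,0)$, this forces $\alpha\neq0$ and $\bar\beta=\rho\alpha$ for some $\rho>0$. Equation \eqref{local} becomes
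\begin{equation}
\label{local2}
(\rho_1-\rho\rho_2)\re(\alpha\zeta)=0.
\end{equation}

\smallskip\noindent\textit{Pairs of the first kind.}
For $(y_t,g_t)$ with $t$ small, \eqref{taylor} gives $\zeta\to1$ and
\[
\arg\zeta=t\big((Rl)^{(2)}-(Rl)^{(1)}\big)+O(t^2),\qquad\rho_i=1+t(Dl)^{(i)}+O(t^2).
\]
The coefficient of $t$ in $\arg\zeta$ is nonzero. Hence $\re(\alpha\zeta)\neq0$ for small $t$, whether or not $\re\alpha=0$. By \eqref{local2}, $\rho_1=\rho\rho_2$ for these $t$. It follows that $\rho=1$ and $(Dl)^{(1)}=(Dl)^{(2)}$. This is impossible, since $Dl$ separates $B$ and $B'$.
\end{proof}

\subsection{Selfadjointness for the tangent forms}

\begin{thm}
\label{thm-tangent}
For every norming pair $(y,g)$ and every $h\in\Lp^\infty$, we have
\[
g\,P(hy)=y\,P^\dagger(hg).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem-cut}, neither side changes if $(y,g)$ is replaced by $(1_Cy,1_Cg)$. So we may assume that the pair is exact, and we have to prove that $D=0$. For real $l\in\Lp^\infty(C)$, we write $(y_t,g_t)=(\e^{\ii tT_l}y,\e^{\ii tT_l^\sharp}g)$ as before.

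\smallskip\noindent\textit{Functions of $Dl$ are fixed by $R$.}
Write $Al=u+\ii b$ and $A^\sharp l=u+\ii b'$ with $u,b,b'$ real. Thus $u=Rl$, and $v=b-b'$ equals $Dl$. Let $B,B'\subset C$ be separated by $v$. We claim that $r(h,k)=0$ for real $h\in\Lp^\infty(B)$ and $k\in\Lp^\infty(B')$. By weak* continuity, we may assume that $u,b,b'$ are bounded on $B\cup B'$. Lemma~\ref{lem-key} and the first part of Lemma~\ref{lem-synthesis} give
\[
a(hu,k)=a(h,ku),\qquad a(ku,h)=a(k,hu).
\]
Hence
\begin{align*}
\frac{\dd}{\dd t}\Big|_{t=0}\re\la P(ky_t),hg_t\ra
&=\re\Big(\ii\,a\big(h,k(u+\ii b)\big)-\ii\,a\big(h(u-\ii b'),k\big)\Big)\\
&=-r(h,kb)-r(hb',k).
\end{align*}
The same formula holds with $h$ and $k$ exchanged, and the two derivatives are equal by \eqref{real-integrated}. Since $r$ is symmetric, we obtain $r(hv,k)=r(h,kv)$. The second part of Lemma~\ref{lem-synthesis} proves the claim.

We now apply the first part of that lemma to $r$ on $C\times C$. It gives $r(h\phi(v),1)=r(h,\phi(v))$ for all real $h$. Since $R1=1$, this means that $R\phi(v)=\phi(v)$. In particular, if $\mathcal L$ denotes the space of bounded real functions on $C$ fixed by $R$, then
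\begin{equation}
\label{sign}
\sgn(Dl)\in\mathcal L\quad\text{for every real }l\in\Lp^\infty(C).
\end{equation}

\smallskip\noindent\textit{Use of $P^2=P$.}
Outside $C$, the nonnegative functions $t^{-2}y_t\bar g_t$ converge in $\Lp^1$ to $P(ly)\overline{P^\dagger(lg)}$, which is therefore real there. For $l\in\mathcal L$, we deduce that
\[
\im a(l,l)=\im\la P(ly),P^\dagger(lg)\ra
=\im\int_C(l+\ii b)(l-\ii b')\dd\nu
=\int_Cl\,Dl\dd\nu.
\]
By \eqref{R-D}, the last integral equals $2\im a(l,l)$, so it vanishes. By polarization, $\int l'\,Dl\dd\nu=0$ for all $l,l'\in\mathcal L$. Taking $l'=\sgn(Dl)$ shows that $D$ vanishes on $\mathcal L$. Finally, for an arbitrary real $l$, the symmetry of $D$ and \eqref{sign} give
\[
\int_C|Dl|\dd\nu=\int_Cl\,D(\sgn Dl)\dd\nu=0.\qedhere
\]
\end{proof}

\subsection{A global weight}

Let $G$ be the group generated by the pairs of isometries $(\e^{\ii T_h},\e^{\ii T_h^\sharp})$, with $h$ real. It acts on the norming pairs, and we denote the action by $(\gamma y,\gamma g)$. If $W$ is a noncommutative polynomial in the operators $T_h$, let $W^\sharp$ be the same polynomial in the operators $T_h^\sharp$. The formal adjoint $W^*$ is obtained by reversing products and conjugating coefficients. Thus $\la y,W^\sharp g\ra=\la W^*y,g\ra$.

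\begin{prop}
\label{prop-orbit}
For every norming pair $(y,g)$ and every $\gamma\in G$, we have $g\cdot\gamma y=y\cdot\gamma g$. If $W=W^*$, then $\e^{\ii W^\sharp}$ is an isometry of $Y^\sharp$.
\end{prop}

\begin{proof}
Put $y(t)=\e^{\ii t_nT_{h_n}}\cdots\e^{\ii t_1T_{h_1}}y$, and define $g(t)$ similarly. Their Taylor series converge absolutely in $E$ and $F$ for all $t\in\mathbb C^n$. So at almost every point of $\Omega$ they define entire functions of $t$. Theorem~\ref{thm-tangent}, applied for rational $t$, shows that $g(t)\,\partial_ny(t)=y(t)\,\partial_ng(t)$ identically in $t$ at almost every point.

At a point where $y\neq0$, the ratio $g(t)/y(t)$ is therefore independent of $t_n$ near $t=0$. By induction on $n$, it equals $g/y$. Hence $g\,y(t)=y\,g(t)$ near $0$, and so for all $t$. The points where $g\neq0$ are treated in the same way, and the remaining ones are trivial. This proves the first assertion.

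Differentiating at $t=0$ gives $g\,Wy=y\,W^\sharp g$ for every polynomial $W$. Together with \eqref{positive}, this implies $\bar g\,Wy=\bar y\,W^\sharp g$. If $W=W^*$, integration shows that $\la y,W^\sharp g\ra$ is real. For a norming pair of unit vectors and real $t$, we get
\[
\norm{(1+\ii tW^\sharp)g}\geq|\la y,(1+\ii tW^\sharp)g\ra|\geq1.
\]
By the Bishop--Phelps theorem, such $g$ are dense in the unit sphere of $Y^\sharp=Y^*$. Hence $\norm{(1+\ii tW^\sharp)^{-1}}\leq1$ for small real $t$, and $\e^{\pm\ii W^\sharp}=\lim_n(1\mp\ii W^\sharp/n)^{-n}$ are contractions.
\end{proof}

\begin{thm}
\label{thm-weight}
There is a measurable function $w\colon\Omega\to(0,\infty)$ such that
\begin{equation}
\label{weight}
P^\dagger(wx)=wP(x)\quad\text{whenever }x\in E\text{ and }wx\in F.
\end{equation}
\end{thm}

\begin{proof}
Let $(y,g)$ be a norming pair. Let $S_1$ and $S_2$ be the supports of the orbits $Gy$ and $Gg$. For real $h$, the function $P(h\gamma y)$ is a multiple of the derivative of a curve in $Gy$, so it is supported in $S_1$. Hence $S_1$ is reducing. The same holds for $S_2$, and so for $\Omega_1=S_1\cap S_2$.

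By Proposition~\ref{prop-orbit}, we have $\gamma'g\cdot\gamma y=\gamma'y\cdot\gamma g$ for all $\gamma,\gamma'\in G$. It follows that $\Omega_1$ is the supremum of the sets $\{\gamma y\,\overline{\gamma g}>0\}$, and that there is a function $w>0$ on $\Omega_1$ with $\gamma g=w\,\gamma y$ on $\Omega_1$ for all $\gamma$. Differentiating this relation gives \eqref{weight} for the functions $x=h1_{\Omega_1}\gamma y$, with $h\in\Lp^\infty$.

By Proposition~\ref{prop-phase}, every nonnull set meets some such $\Omega_1$ in a nonnull set. A maximality argument therefore gives a partition of $\Omega$ into reducing sets, each contained in some $\Omega_1$. Gluing the weights, we obtain $w$ on $\Omega$ and an ideal $I\subset E$ of full support such that $wI\subset F$ and \eqref{weight} holds on $I$. Now let $x\in E$ satisfy $wx\in F$. For any $x'\in I$,
\[
\la x',P^\dagger(wx)\ra=\la wPx',x\ra=\la P^\dagger(wx'),x\ra=\la wx',Px\ra=\la x',wPx\ra.
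\]
Since $I$ is an ideal of full support, \eqref{weight} follows.
\end{proof}

\section{The lattice structure of the range}
\label{sec-lattice}

\subsection{A von Neumann algebra acting on the range}

Replacing $\mu$ by $w\mu$, and each $g\in F$ by $g/w$, preserves the pairing. We may therefore assume that $w=1$. The ideal $\cD=E\cap F$ has full support and is dense in $\Lp^2$. By Theorem~\ref{thm-weight}, $P$ and $P^\dagger$ agree on $\cD$ and leave it invariant. So $P|_\cD$ is a symmetric idempotent, and it extends to an orthogonal projection of $\Lp^2$. Let $H$ be the range of this projection, and put $H_0=P(\cD)=H\cap\cD$. The space $H_0$ is dense in $H$. It is also $\sigma(E,F)$-dense in $\tY$, so it has full support.

Let $\cA$ be the algebra of functions in $\Lp^\infty$ which commute with $P$, acting on $H$. It is an abelian von Neumann algebra, whose projections are given by the reducing sets. Let $\cN$ be the von Neumann algebra on $H$ generated by the selfadjoint operators $T_h\colon\xi\mapsto P(h\xi)$.

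\begin{prop}
\label{prop-algebra}
\begin{enumerate}
\item We have $\cN'=\cA$.
\item If $T\in\cN$ and $\xi\in H_0$, then $T\xi\in H_0$ and $\norm{T\xi}_E\leq\norm{T}\norm{\xi}_E$.
\item Let $\xi,\eta\in H$ satisfy $\int_A|\eta|^2\dd\mu\leq\int_A|\xi|^2\dd\mu$ for every reducing set $A$. Then $\eta=T\xi$ for a contraction $T\in\cN$.
\item If \eqref{W} holds, then $H_0\cap Y$ is dense in $Y$ and invariant under $\cN$.
\end{enumerate}
\end{prop}

\begin{proof}
1. We use Arveson's commutant lifting argument \cite{Arv69}. Clearly $\cA\subset\cN'$. Let $V\in\cN'$ be unitary. For $h_j\in\Lp^\infty$ and $\xi_j\in H$, the map $\sum h_j\xi_j\mapsto\sum h_jV\xi_j$ is well defined and isometric, since $V$ commutes with the compressions of the functions $\bar h_kh_j$. As $H$ has full support, this map extends to a unitary of $\Lp^2$ commuting with $\Lp^\infty$. It is therefore a multiplication operator. It maps $H$ onto $H$, so it commutes with $P$. Thus $V\in\cA$.

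2. Let $W=W^*$ be a polynomial in the operators $T_h$, acting on $H$. The operators $W$ and $W^\sharp$ agree on $H_0$ and preserve it. Hence $\e^{\ii W}\xi=\e^{\ii W^\sharp}\xi$, both series being convergent locally in measure. By Proposition~\ref{prop-orbit}, the inequality
\begin{equation}
\label{contraction}
|\la T\xi,x\ra|\leq\norm{\xi}_F\norm{x}_E,\qquad\xi\in H_0,\ x\in\cD,
\end{equation}
holds for $T=\e^{\ii W}$. By Kaplansky's density theorem it holds for all unitaries of $\cN$, and by the Russo--Dye theorem for all contractions $T\in\cN$. Thus $T\xi\in E'=F$. Applying \eqref{contraction} to $T^*$, we also get
\[
|\la T\xi,x\ra|=|\la\xi,T^*Px\ra|\leq\norm{\xi}_E\norm{x}_F,\qquad x\in\cD.
\]
So $T\xi\in F'=E$ and $\norm{T\xi}_E\leq\norm{\xi}_E$.

3. The map $a\xi\mapsto a\eta$, for $a\in\cA$, extends to a contraction on the closure of $\cA\xi$. Extend it by zero on the orthogonal complement. The resulting operator belongs to $\cA'=\cN$.

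4. Let $y\in Y$. The set function $A\mapsto P(1_Ay)$ takes its values in $Y$ and is weakly countably additive. By the Orlicz--Pettis theorem, it is countably additive in norm. The vectors $P(1_Ay)$ with $1_Ay\in\cD$ belong to $H_0\cap Y$, and they converge weakly to $y$ as $A$ increases. This proves the density.

Let $\xi\in H_0\cap Y$ and let $T\in\cN$ be a contraction. By Kaplansky's theorem, there are polynomials $W_n$, contractive on $H$, such that $\eta_n=(T-W_n)\xi$ satisfies $\sum\norm{\eta_n}_2^2<\infty$. We have $W_n\xi\in Y$ by \eqref{W}, so it suffices to prove that $\norm{\eta_n}_E\to0$.

Fix $\varepsilon>0$. Let $A_n$ be the positive set in a Hahn decomposition of the measure $A\mapsto\int_A(|\eta_n|^2-\varepsilon^2|\xi|^2)\dd\mu$ on the $\sigma$-algebra of reducing sets. Parts 2 and 3 give
\[
\norm{1_{\Omega\setminus A_n}\eta_n}_E\leq\varepsilon\norm{\xi}_E,\qquad
\norm{1_{A_n}\eta_n}_E\leq2\norm{1_{A_n}\xi}_E.
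\]
Since $\sum_n\int_{A_n}|\xi|^2\dd\mu<\infty$, the reducing sets $A_n'=\bigcup_{m\geq n}A_m$ decrease to a set on which $\xi$ vanishes. Therefore $\norm{1_{A_n}\xi}_E\leq\norm{P(1_{A_n'}\xi)}_E\to0$. Thus $\limsup\norm{\eta_n}_E\leq\varepsilon\norm{\xi}_E$.
\end{proof}

\subsection{The main theorem}

\begin{thm}
\label{thm-main}
Let $Y$ be the range of a contractive projection on a complex Banach lattice $X$.
\begin{enumerate}
\item The space $Y^*$ is isometric to a complex Banach lattice.
\item If $X$ is order continuous, or if $Y$ contains no subspace isomorphic to $c_0$, then $Y$ is isometric to a complex Banach lattice.
\end{enumerate}
\end{thm}

\begin{proof}
We make the reductions of Section~\ref{sec-prelim} and keep the preceding notation. Choose a maximal abelian selfadjoint algebra $\mathcal B$ on $H$ containing $\cA$. Then $\mathcal B\subset\cA'=\cN$. By the spectral theorem, there is a unitary $U\colon H\to\Lp^2(\Omega^\star)$ with $U\mathcal BU^{-1}=\Lp^\infty(\Omega^\star)$. Equip $I=U(H_0)$ with the norm $\norm{U\xi}=\norm{\xi}_E$. By the second part of Proposition~\ref{prop-algebra}, $I$ is a normed ideal. It has full support, since it is dense in $\Lp^2(\Omega^\star)$.

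1. We show that $Y^\sharp$ is isometric to the Banach lattice $I'$. This suffices, because a Banach lattice is conjugate linearly isometric to itself. The K\"othe dual of $(\cD,\norm{\cdot}_E)$ is $F$. Hence the functionals $\la\cdot,g\ra$ on $H_0$, with $g\in Y^\sharp$, are exactly the bounded functionals $\ell$ for which $\ell\circ P$ is normal on $\cD$, and the norms agree. It remains to check that $\ell\circ P$ is normal on $\cD$ if and only if $\ell\circ U^{-1}$ is normal on $I$.

Let $\ell=\la\cdot,g\ra$, let $\phi\in I$, and let $A_i\downarrow\emptyset$ in $\Omega^\star$. The map $b\mapsto\bar g\,U^{-1}(b\phi)$ is bounded from $\Lp^\infty(\Omega^\star)$ into $\Lp^1(\Omega)$. By Lemma~\ref{lem-L1}, the net $\bar g\,U^{-1}(1_{A_i}\phi)$ converges in $\Lp^1$. Its limit is zero, because $U^{-1}(1_{A_i}\phi)\to0$ in $\Lp^2$. Thus $\ell\circ U^{-1}$ is normal. Conversely, suppose that $\ell\circ U^{-1}=\la\cdot,\psi\ra$ with $\psi\in I'$. For $x\in\cD$, the same argument applies to the map $h\mapsto\bar\psi\,UP(hx)$ from $\Lp^\infty(\Omega)$ into $\Lp^1(\Omega^\star)$. It shows that $\ell\circ P$ is normal.

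2. Property \eqref{W} holds by Lemma~\ref{lem-extension}. By the last part of Proposition~\ref{prop-algebra}, $U(H_0\cap Y)$ is a normed ideal whose completion is isometric to $Y$. This completion is a Banach lattice.
\end{proof}

\begin{remark}
If $X$ has a $1$-unconditional basis, then $\cA$ is atomic, so $\mathcal B$ can be chosen atomic. We recover the theorem of Kalton and Wood.
\end{remark}

\section{Applications}
\label{sec-appl}

\subsection{Weighted conditional expectations}

Let $X$ be an order continuous Banach function space on a $\sigma$-finite measure space. We can then take $F=X'$ and $E=X''$. As in Section~\ref{sec-reduction}, we may replace a contractive projection by its compression to $\Omega_0$. Nothing is lost if the norms of $X$ and $X'$ are strictly monotone, since then $P=1_{\Omega_0}P1_{\Omega_0}$.

\begin{thm}
\label{thm-ando}
Let $X$ be an order continuous complex Banach function space on a $\sigma$-finite measure space $(\Omega,\mu)$. Let $P$ be a contractive projection on $X$ with range $Y$, and suppose that $Y$ and $Y^\sharp$ have full support. Let $\Sigma_0$ be the $\sigma$-algebra of reducing sets. There is a weight $w>0$ with the following properties.
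\begin{enumerate}
\item On $X\cap\Lp^2(w\mu)$, the map $P$ agrees with an orthogonal projection of $\Lp^2(w\mu)$.
\item If $y,z\in Y\cap\Lp^2(w\mu)$ and $\int_A|z|^2w\dd\mu\leq\int_A|y|^2w\dd\mu$ for all $A\in\Sigma_0$, then $\norm{z}_X\leq\norm{y}_X$.
\item Either $Y$ contains a contractively complemented isometric copy of $\ell^2_2$, or there is $e\in Y\cap\Lp^2(w\mu)$ of full support such that
\[
P(x)=e\,\mathbb E_\nu\Big(\frac xe\,\Big|\,\Sigma_0\Big),\qquad x\in X,
\]
where $\dd\nu=|e|^2w\dd\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $w$ from Theorem~\ref{thm-weight} and normalize it to $1$ as before. Any $x\in X\cap\Lp^2$ is a limit, in both norms, of truncations $1_{A_n}x\in\cD$. This proves the first assertion. It also shows that any $y\in Y\cap\Lp^2$ is a limit, in both norms, of elements of $H_0\cap Y$. By Proposition~\ref{prop-algebra}, the algebra $\cN$ acts contractively on $Y$, and this action agrees on $Y\cap\Lp^2$ with its action on $H$. The second assertion now follows from the third part of that proposition.

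Suppose that $\cN$ is abelian. Then $\cN=\cN'=\cA$. Choose a sequence in $H_0\cap Y$ with full support. Almost every sum of it with small independent random coefficients, uniformly distributed in discs, is an element $e\in H_0\cap Y$ of full support. This vector is separating for $\cN$, hence cyclic for $\cN'=\cA$. Thus $H$ is the closure of $\cA e$, which gives the formula on $X\cap\Lp^2$. It extends to $X$ by density, because $e\in F$.

Suppose that $\cN$ is not abelian. It then contains nonzero matrix units $(e_{jk})_{j,k=1,2}$. Choose a unit vector $\xi_1\in e_{11}Y$ and a functional $\varphi\in Y^*$ of norm one with $\varphi(\xi_1)=1$. Put $\xi_2=e_{21}\xi_1$ and define
\[
J\colon\ell^2_2\to Y,\quad Jc=c_1\xi_1+c_2\xi_2,
\qquad
Q\colon Y\to\ell^2_2,\quad Qy=\big(\varphi(e_{11}y),\varphi(e_{12}y)\big).
\]
The operators $\sum c_je_{j1}$ and $\sum c_je_{1j}$ have norm $\norm{c}_2$ in $\cN$, so $J$ and $Q$ are contractions. Since $QJ$ is the identity, $J$ is an isometry and $JQ$ is a contractive projection onto its range.
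\end{proof}

\subsection{Local unconditional structure}

A Banach space $Z$ has \emph{GL-l.u.st.\ with constant one} if, for every $\varepsilon>0$, the inclusion of every finite-dimensional subspace into $Z$ factors through a finite-dimensional space with a $1$-unconditional basis, the product of the two norms being at most $1+\varepsilon$. It has \emph{DPR-l.u.st.\ with constant one} if, for every $\varepsilon>0$, every finite-dimensional subspace is contained in a finite-dimensional subspace of $Z$ with a $(1+\varepsilon)$-unconditional basis.

\begin{cor}
\label{cor-lust}
For a complex Banach space $Z$, the following assertions are equivalent.
\begin{enumerate}
\item $Z$ has GL-l.u.st.\ with constant one.
\item $Z^{**}$ is isometric to a contractively complemented subspace of a Banach lattice.
\item $Z^{**}$ is isometric to a Banach lattice.
\item $Z$ has DPR-l.u.st.\ with constant one.
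\end{enumerate}
In particular, these properties pass to contractively complemented subspaces.
\end{cor}

\begin{proof}
The implication $4\Rightarrow1$ is trivial. The other two implications below which do not use Theorem~\ref{thm-main} are standard, see \cite{FJT75} and \cite[Chapter~17]{DJT95}.

$1\Rightarrow2$. An ultraproduct of the factorizations gives a Banach lattice $L$ and contractions $Z\to L\to Z^{**}$ whose composition is the canonical embedding. Hence the identity of $Z^{**}$ factors contractively through $L^{**}$.

$2\Rightarrow3$. The space $Z^*$ is contractively complemented in $Z^{***}$, hence in a dual Banach lattice. Apply the first part of Theorem~\ref{thm-main} to $Z^*$.

$3\Rightarrow4$. The fourth dual of $Z$ is a Dedekind complete lattice. Its finite-dimensional subspaces are therefore approximated by subspaces of spans of finitely many disjoint vectors. Two applications of local reflexivity conclude the proof.
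\end{proof}

\begin{cor}
For every $n\geq1$ and $\varepsilon>0$, there are $\delta>0$ and $N\geq n$ with the following property. If $Y$ is the range of a projection of norm at most $1+\delta$ on a complex Banach lattice, then every $n$-dimensional subspace of $Y$ is contained in a subspace of $Y$ of dimension at most $N$ with a $(1+\varepsilon)$-unconditional basis.
\end{cor}

\begin{proof}
Otherwise, choose counterexamples $Z_k\subset Y_k$ with $\delta=1/k$ and $N=n+k$. A free ultraproduct of the spaces $Y_k$ is contractively complemented in a Banach lattice. By Corollary~\ref{cor-lust}, the ultraproduct of the spaces $Z_k$ lies in a finite-dimensional subspace $V$ with a $(1+\varepsilon/2)$-unconditional basis. Lifting a basis of $V$ which extends a basis of this ultraproduct gives subspaces $V_k\subset Y_k$ containing $Z_k$. Their Banach--Mazur distance to $V$ tends to $1$ along the ultrafilter, a contradiction.
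\end{proof}

\end{document}
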